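\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathsf{m}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Rigidity of ellipsoidal figures of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Self-gravitating barotropic fluids in uniform rotation, with or without a tidal field, are considered. It is shown that if the free surface is an ellipsoid, then the fluid is homogeneous. The three axes may be distinct, and nothing is assumed about the interior level surfaces or the size of the flattening. The equation of state is required to be monotone, of polynomial growth and real analytic at positive pressure, which allows all polytropes and white dwarfs. In this class there are therefore no compressible Jacobi, Roche or Jeans ellipsoids.
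\end{abstract}
\maketitle

\section{Introduction}

A homogeneous self-gravitating liquid can rotate rigidly in the shape of an ellipsoid, as Maclaurin and Jacobi discovered, and it can keep such a shape in a tidal field \cite{C69}. This paper concerns the converse question:
\begin{itemize}
\item \textit{Rigidity:} If the surface of a rotating or tidally distorted fluid is exactly an ellipsoid, must the density be constant?
\end{itemize}

In the rotating frame, a fluid at rest in a bounded domain $E\subset\R^3$ satisfies $\nabla p=\rho\nabla(U+Q)$. Here $U$ is its Newtonian potential and $Q$ is the potential of the centrifugal and tidal forces. We write the equation of state as $\rho=R(h)$, where $h=\int_0^p\rmd p/\rho$ is the enthalpy. A \textit{figure of equilibrium} is a domain $E$ with a function $h\in C(\overline E)$, positive in $E$, such that
\begin{alignat}{2}
h&=U+Q+{\rm (const.)} \quad&&\text{ in } E,\label{eq1}\\
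h&=0 &&\text{ on }\pa E,\label{eq2}
\end{alignat}
where $U=|x|^{-1}*\rho$ and $\rho=R(h)\one_E$. We make three hypotheses on $R:[0,\infty)\to[0,\infty)$.
\begin{itemize}
\item[\textbf{(H1)}] $R$ is nondecreasing, positive on $(0,\infty)$ and H\"older continuous on $[0,1]$.
\item[\textbf{(H2)}] $R$ is real analytic on $(0,\infty)$.
\item[\textbf{(H3)}] $R(h)\le C(1+h)^{n_0}$ for some $C,n_0\geq1$.
\end{itemize}
The density may vanish at the surface or jump there, and $R$ need not be Lipschitz at zero.

When $E$ is an ellipsoid the exterior field is explicit, so $h$ solves a semilinear elliptic equation with known Dirichlet and Neumann data. We continue $h$ to imaginary values of the vertical coordinate, where it solves a semilinear wave equation inside a hyperboloid. Unless the surface gravity varies as it does on a homogeneous figure, the Neumann data are singular where the hyperboloid becomes characteristic. They then force the mass carried by certain null planes to diverge logarithmically. On the other hand, an energy estimate on the same planes shows that the density stays bounded. A maximum principle finishes the proof.

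The study of elliptic equations through hyperbolic equations in the complex domain goes back to Lewy; see Garabedian \cite{G64}. For linear equations, the role of complex characteristic points is classical as well; see Leray \cite{L57} and, for potentials of ellipsoids, Khavinson and Lundberg \cite{KL18}. Our task is to carry a nonlinear continuation all the way to such a point, without rotational symmetry.

The general result is Theorem \ref{main} in \S\ref{realsec}. We first state its consequences in the two classical settings.

\vspace{2mm}
\begin{center}\textbf{Freely rotating fluids}\end{center}
For an isolated body with angular velocity $\omega$,
\begin{equation}\label{rot}
Q=\tfrac12\omega^2(x_1^2+x_2^2).
\end{equation}
Hamy \cite{H89}, Volterra \cite{V03} and Pizzetti \cite{P13} proved that a heterogeneous figure cannot have \textit{all} of its surfaces of equal density ellipsoidal. See Bizyaev, Borisov and Mamaev \cite{BBM15} for a modern account. The assertion that the outer surface alone cannot be an ellipsoid is associated in geodesy with Ledersteger, and is discussed for slightly flattened ellipsoids of revolution by Moritz \cite{M90}. An expansion in the flattening does not reach the Jacobi sequence, which begins at an eccentricity of about $0.81$. For triaxial figures we know of no earlier result that leaves the interior stratification free.

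\begin{theorem}[Rigidity of the Jacobi and Maclaurin ellipsoids]\label{rotthm}
Let $R$ satisfy {\rm\textbf{(H1)}--\textbf{(H3)}} and let $Q$ be given by \eqref{rot} with $\omega\neq0$. If a figure of equilibrium is bounded by an ellipsoid, then $R$ is constant and the figure is a Jacobi ellipsoid or a Maclaurin spheroid. In particular, no uniformly rotating polytrope of index $0<n<\infty$, and no uniformly rotating white dwarf, is an ellipsoid.
\end{theorem}

James \cite{J64} found numerically that triaxial polytropes branch off the axisymmetric ones when $n<0.808$. They are commonly modeled by ellipsoids, as in the work of Lai, Rasio and Shapiro \cite{LRS93}. Theorem \ref{rotthm} shows that even the outer surface of such a model is never exact.

\vspace{2mm}
\begin{center}\textbf{Tidally distorted fluids}\end{center}
A distant companion on the $x_1$-axis adds a quadrupole tide of strength $\mu>0$, so that
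\begin{equation}\label{tide}
Q=\tfrac12\omega^2(x_1^2+x_2^2)+\mu\big(x_1^2-\tfrac12x_2^2-\tfrac12x_3^2\big).
\end{equation}
The homogeneous ellipsoidal solutions are the Jeans spheroids when $\omega=0$, and the Roche ellipsoids when $\omega$ is the orbital frequency \cite{C69}.

\begin{theorem}[Rigidity of the Roche and Jeans ellipsoids]\label{tidethm}
Let $R$ satisfy {\rm\textbf{(H1)}--\textbf{(H3)}} and let $Q$ be given by \eqref{tide} with $\mu>0$ and $\omega\in\R$. If a figure of equilibrium is bounded by an ellipsoid, then $R$ is constant.
\end{theorem}

In both theorems the position and orientation of the ellipsoid are arbitrary. Hypothesis \textbf{(H2)} is essential to our proof. We do not treat equations of state which are merely monotone, such as those with phase transitions.

\section{Rigidity: Symmetry and Surface Gravity}\label{realsec}

Both settings are covered by the following statement.

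\begin{theorem}[Rigidity of ellipsoidal figures]\label{main}
Let $R$ satisfy {\rm\textbf{(H1)}--\textbf{(H3)}} and let
\begin{equation}\label{Q}
Q=q_0+\tfrac12\sum_{i=1}^3q_ix_i^2,\qquad q_1\ge q_2\ge q_3,\qquad q_1>q_3,\qquad q_3\le0.
\end{equation}
If a solid ellipsoid $E$ is a figure of equilibrium, then $R$ is constant.
\end{theorem}

Non-rotating spherical stars show that the condition $q_1>q_3$ is needed. We absorb the constant in \eqref{eq1} into $q_0$ and set
\[
W=U+Q\ \text{ on }\R^3,\qquad g=4\pi R,\qquad f=g-(q_1+q_2+q_3).
\]
Then $W\in C^1(\R^3)$ and
\begin{equation}\label{semi}
-\Delta W=f(W),\quad W>0\quad\text{in }E,\qquad W=0\quad\text{on }\pa E.
\end{equation}
By elliptic regularity, $W\in C^2(\overline E)$ and $W$ is analytic in $E$. The outer unit normal is denoted by $\nu$.

We begin with symmetry. The first half of the next proof is a form of Lichtenstein's argument \cite{L33}, and the second is the method of moving planes of Gidas, Ni and Nirenberg \cite{GNN79}. We give the details because $f$ need not be Lipschitz.

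\begin{lemma}\label{symlem}
After a rigid change of coordinates preserving the form \eqref{Q}, we have
\[
E=\{x\cdot Ax<1\},\qquad A={\rm diag}(a_1^{-2},a_2^{-2},a_3^{-2}),
\]
and $W$ is even in each variable. Moreover $\nabla W\ne0$ on $\pa E$, and on every bounded subset of $\{x_3\geq0\}$ there is a $c_0>0$ with
\begin{equation}\label{vert}
-\pa_3W\ge-\pa_3U\ge c_0x_3.
\end{equation}
\end{lemma}

\begin{proof}
If $q_3=0$, translate vertically so that the center of $E$ lies in $\{x_3=0\}$. Let $x^\ell$ be the reflection of $x$ in $\{x_3=\ell\}$, and consider the set of $\ell\ge0$ for which
\begin{equation}\label{refl}
\rho(x^\ell)\ge\rho(x)\quad\text{for a.e. } x \text{ with } x_3>\ell .
\end{equation}
This set is closed and contains all large $\ell$. Suppose it contains some $\ell>0$. We have
\[
W(x^\ell)-W(x)=\int_{y_3>\ell}\Big(\frac1{|x-y|}-\frac1{|x-y^\ell|}\Big)\big(\rho(y^\ell)-\rho(y)\big)\rmd y-2q_3\ell(x_3-\ell).
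\]
Either $q_3<0$, or $E$ is not symmetric about $\{x_3=\ell\}$. In both cases $W(x^\ell)>W(x)$ for $x_3>\ell$, and $\pa_3W<0$ on $\{x_3=\ell\}$.

Choose $\ve>0$ so that $\pa_3W<0$ on the part of the slab $|x_3-\ell|\le3\ve$ lying over the horizontal projection of $\overline E$. Let $\ell'$ be close to $\ell$. If $x\in E$ and $\ell'<x_3\le\ell+\ve$, then $W$ increases along the segment from $x$ to $x^{\ell'}$, which therefore stays in $E$. If $x\in\overline E$ and $x_3\ge\ell+\ve$, then $x^\ell\in\overline E$ by \eqref{refl} and $W(x^\ell)>W(x)\ge0$, so $x^\ell\in E$. By compactness, $x^{\ell'}\in E$ and $W(x^{\ell'})>W(x)$ for these points too. Since $R$ is nondecreasing, \eqref{refl} holds for $\ell'$.

Thus \eqref{refl} holds for all $\ell\ge0$. Repeating the argument from below, we find that $\rho$ is even in $x_3$, and $\m:=-\pa_3\rho$ is a nonzero nonnegative measure on $\{x_3>0\}$. With $\bar y=(y_1,y_2,-y_3)$,
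\begin{equation}\label{green}
-\pa_3U(x)=\int_{y_3>0}G(x,y)\,\rmd\m(y),\qquad G(x,y)=\frac1{|x-y|}-\frac1{|x-\bar y|}\ge\frac{2x_3y_3}{|x-\bar y|^3}
\end{equation}
for a.e. $x$ with $x_3>0$. This gives \eqref{vert}. On the upper half of $\pa E$ we have $|\nabla W|\nu_3\ge c_0x_3$ and $\nu_3\le Cx_3$, so $|\nabla W|$ is bounded below on $\pa E$.

Now let $e$ be a horizontal principal direction of $E$, and reflect in the plane orthogonal to $e$ at distance $\ell>0$ from the center. Since $\pa_eW<0$ at the boundary points where $\nu\cdot e>0$, the inequality $W(x^\ell)\ge W(x)$ holds on all small caps. Whenever it holds on a cap, $W(x^\ell)-W(x)$ is superharmonic there, because $f$ is nondecreasing. It is also positive on the curved part of the boundary. Hence it is positive off the plane, and $\pa_eW<0$ on the closed plane section, by Hopf's lemma in the interior and by $\nabla W\ne0$ on the rim. The inequality therefore persists for nearby $\ell$, and so down to $\ell=0$. Replacing $e$ by $-e$, we see that $W|_E$ is symmetric about the principal planes. The same follows for $\rho$, for $U$ and for the polynomial $Q=W-U$.
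\end{proof}

The exterior field of a level ellipsoid is classical \cite{P13}. We need it in the following form. Set
\[
\Theta=\tfrac12(1-x\cdot Ax),\qquad N=Ax\cdot Ax,
\]
and for $x\notin E$ let $\lambda\ge0$ solve $\sum x_i^2/(a_i^2+\lambda)=1$.

\begin{lemma}\label{extlem}
There are functions $\Psi_0,\dots,\Psi_3$, analytic near $[0,\infty)$, such that
\begin{equation}\label{ext}
W=\Psi_0(\lambda)+\sum_{i=1}^3\Psi_i(\lambda)x_i^2\quad\text{in }\R^3\setminus E .
\end{equation}
Consequently there are constants $\kappa_1,\kappa_2,\kappa_3>0$ such that, on $\pa E$,
\begin{equation}\label{neu}
\nabla W=\kappa\nabla\Theta,\qquad \kappa=\frac{\gamma}{N},\qquad\gamma=\sum_{i=1}^3\kappa_i\frac{x_i^2}{a_i^4}.
\end{equation}
\end{lemma}

\begin{proof}
The potential of $\one_E$ is given by Dirichlet's formula \cite[Chapter 3]{C69}
\[
\pi a_1a_2a_3\int_\lambda^\infty\Big(1-\sum_i\frac{x_i^2}{a_i^2+s}\Big)\frac{\rmd s}{\prod_i(a_i^2+s)^{1/2}},
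\]
with $\lambda=0$ inside $E$. Its derivative in $a_j$ is the potential of the single layer $a_j^{-3}x_j^2N^{-1/2}$ on $\pa E$. This derivative has the form \eqref{ext} outside $E$, because the integrand vanishes at $s=\lambda$. A single layer is determined by the boundary values of its potential. The boundary values of these three potentials therefore form a basis of the span of $x_1^2,x_2^2,x_3^2$ on $\pa E$. This span contains $U|_{\pa E}=-Q$, and \eqref{ext} follows from uniqueness for the exterior Dirichlet problem.

The polynomial $\Psi_0(0)+\sum\Psi_i(0)x_i^2$ vanishes on $\pa E$, so it is a constant multiple of $\Theta$. Also $\nabla\lambda=2Ax/N$ when $\lambda=0$. Differentiating \eqref{ext} and using $x\cdot Ax=1$ gives \eqref{neu}. The $\kappa_i$ are positive by Lemma \ref{symlem}.
\end{proof}

In the next two proofs we differentiate the equation along Killing fields. This is a standard device; for its use with steady fluids see, for example, \cite[Proposition 1.1]{CDG21}. For $j=1,2$ define
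\begin{equation}\label{X}
w=-\pa_3W,\qquad\phi_j=x_3\pa_jW-x_j\pa_3W,\qquad X_j=\phi_j/w .
\end{equation}
Both $w$ and $\phi_j$ belong to $C^1(\overline E)$ and are odd in $x_3$. By \eqref{vert}, $X_j$ is continuous on $\overline E$. By \eqref{neu},
\begin{equation}\label{Xb}
X_j=(1-a_3^2/a_j^2)\,x_j\quad\text{on }\pa E.
\end{equation}

\begin{lemma}\label{obllem}
Let $j\in\{1,2\}$. If $q_j>q_3$ then $a_j>a_3$. If $q_j=q_3$ then $a_j=a_3$ and $\kappa_j=\kappa_3$.
\end{lemma}

\begin{proof}
The measure $\nabla\rho$ equals $\nabla W$ times $R'(W)\one_E\rmd x+R(0)|\nabla W|^{-1}\rmd S$. The latter is finite by the coarea formula, since $\nabla W\neq0$ on $\pa E$. Hence $(x_3\pa_j-x_j\pa_3)\rho=X_j\m$ on $\{x_3>0\}$. Let $\Omega=\{x_j>0,\ x_3>0\}$ and let $G_\Omega$ be its Green's function, normalized so that $0\le G_\Omega\le G$. By symmetry,
\begin{equation}\label{phiint}
\phi_j(x)=\int_\Omega G_\Omega(x,y)X_j(y)\,\rmd\m(y)+(q_j-q_3)x_jx_3\quad\text{a.e. in }\Omega .
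\end{equation}
For $x\in E\cap\Omega$, the part of the integral \eqref{green} over $\{y_j<0\}$ is at least a positive constant times $x_3$, while $w\le Cx_3$. Thus $\int_\Omega G_\Omega\,\rmd\m\le\theta w$ in $E\cap\Omega$ for some $\theta\in(0,1)$. If $X_-=\min\{0,\inf_{E\cap\Omega}X_j\}$, then \eqref{phiint} gives $X_j\ge\theta X_-$, and so $X_-=0$. Therefore $\phi_j\ge(q_j-q_3)x_jx_3$ in $\Omega$, and the first claim follows from \eqref{Xb}.

If $q_j=q_3$, the argument applies also to $-X_j$, so $\phi_j=0$. Then $a_j=a_3$, and $W$ is invariant under rotations of the $(x_j,x_3)$-plane. Comparing \eqref{neu} at the ends of these two axes gives $\kappa_j=\kappa_3$.
\end{proof}

For a homogeneous figure, $W$ is a multiple of $\Theta$ in $E$, so $\kappa$ is constant. We now prove the converse.

\begin{prop}\label{endprop}
If $a_1>a_3$ and $\kappa_1=\kappa_2=\kappa_3$, then $R$ is constant.
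\end{prop}

\begin{proof}
Let $\widetilde E=\{(x_1,x_2,z)\in\R^2\times\R^3:(x_1,x_2,|z|)\in E\}$. If $v\in C^1(\overline E)$ is odd in $x_3$ and analytic in $E$, set $\tilde v=v(x_1,x_2,|z|)/|z|$. This function is smooth in $\widetilde E$ and continuous on its closure, and $\Delta\tilde v=\widetilde{\Delta v}$.

Both $\tilde w>0$ and $\tilde\phi_1$ are annihilated by $\Delta+g'(W)$. Their quotient $X_1$ solves ${\rm div}(\tilde w^2\nabla X_1)=0$. By the maximum principle and \eqref{Xb}, $X_1\le ka_1$, where $k=1-a_3^2/a_1^2>0$. Consider the Killing field
\[
\xi=(x_1-ka_1)\pa_3-x_3\pa_1,\qquad\text{for which}\qquad \xi W=(ka_1-X_1)w,\qquad\xi\Theta=\frac{k}{a_3^2}\,x_3(a_1-x_1).
\]
Let $Z=W-\kappa\Theta$, so that $\nabla Z=0$ on $\pa E$. Since $\xi\Theta$ is harmonic,
\[
-\Delta\widetilde{\xi Z}=g'(W)\,\widetilde{\xi W}\ge0\quad\text{in }\widetilde E,\qquad\widetilde{\xi Z}=0\quad\text{on }\pa\widetilde E .
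\]
Suppose that $R$ is not constant. Then $g'(W)>0$ on a dense subset of $E$, by analyticity. Also $\xi W\not\equiv0$, since $\xi W=\kappa\,\xi\Theta$ on $\pa E$. Hopf's lemma gives $\widetilde{\xi Z}\ge c_1\Theta$ with $c_1>0$, and hence
\[
|\pa_\nu(\xi Z)|\ge c_2x_3\quad\text{on }\pa E\cap\{x_3>0\}
\]
for some $c_2>0$. On the other hand, $\nabla^2Z=(\Delta Z)\nu\otimes\nu$ on $\pa E$, so
\[
|\pa_\nu(\xi Z)|=|\Delta Z|\,|\xi\cdot\nu|\le Cx_3(a_1-x_1).
\]
These bounds are incompatible near $(a_1,0,0)$.
\end{proof}

\section{Continuation: A Wave Equation in a Hyperboloid}\label{wavesec}

The main step is to verify the hypothesis of Proposition \ref{endprop}.

\begin{prop}\label{kprop}
If $j\in\{1,2\}$ and $a_j>a_3$, then $\kappa_j=\kappa_3$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{kprop}]
Lemma \ref{obllem} and Proposition \ref{kprop} give $a_1>a_3$ and $\kappa_1=\kappa_2=\kappa_3$. Now apply Proposition \ref{endprop}.
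\end{proof}

No ordering of $a_1,a_2$ or of $q_1,q_2$ is used in this section, so we take $j=1$.

\subsection{Setup}
We substitute $(x_1,x_2,x_3)=(x,y,it)$ with $x,y,t$ real, and write $\Box=\pa_t^2-\pa_x^2-\pa_y^2$. Thus
\[
2\Theta=1-\frac{x^2}{a_1^2}-\frac{y^2}{a_2^2}+\frac{t^2}{a_3^2},\qquad
N=\frac{x^2}{a_1^4}+\frac{y^2}{a_2^4}-\frac{t^2}{a_3^4},\qquad
\gamma=\kappa_1\frac{x^2}{a_1^4}+\kappa_2\frac{y^2}{a_2^4}-\kappa_3\frac{t^2}{a_3^4},
\]
and $E$ is replaced by the solid hyperboloid $H=\{\Theta>0\}$. Let
\[
c=\sqrt{a_1^2-a_3^2},\qquad T=a_3^2/c,\qquad P_*=(a_1^2/c,\,0,\,T).
\]
The null plane $\{x-t=c\}$ is tangent to $\pa H$ at $P_*$, and
\begin{equation}\label{gstar}
\gamma(P_*)=(\kappa_1-\kappa_3)/c^2 .
\end{equation}
For $c\le s\le a_1$ define the convex wedges and the compact sets
\[
D_s=\{x-|t|>s,\ |t|<T\},\qquad K_s=\overline H\cap\overline{D_s}.
\]
If a point with $t>0$ lies in $D_s$, then so does its backward light cone down to $\{t=0\}$. On $\overline H\cap\{|t|=T\}$ we have $x-|t|\le c$, so $K_s\subset D_c$ for $s>c$. Since $1+c/T=a_1^2/a_3^2$,
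\begin{equation}\label{timelike}
x/a_1^2>|t|/a_3^2\quad\text{in }D_c .
\end{equation}
Hence $N>0$ and $(\pa_t+\pa_x)\Theta<0$ in $D_c$. Following the lines of direction $\pa_t+\pa_x$ back to $t=0$, and using evenness in $t$, we see that $H\cap D_s$ is connected and that $K_{a_1}=\{(a_1,0,0)\}$.

The exterior field continues at once. By \eqref{timelike}, at each point of $D_c$ the function
\[
\lambda\mapsto\frac{x^2}{a_1^2+\lambda}+\frac{y^2}{a_2^2+\lambda}-\frac{t^2}{a_3^2+\lambda}
\]
has negative derivative on $[0,\infty)$. So $\lambda$ is a well defined analytic function near $D_c\setminus H$, and \eqref{ext} defines an analytic function $u^{\rm ext}$ there. The set $D_c\setminus\overline H$ is connected, so $\Box u^{\rm ext}=-(q_1+q_2+q_3)$ by analytic continuation. The derivation of \eqref{neu} from \eqref{ext} was algebraic, so $u^{\rm ext}$ has the Cauchy data
\begin{equation}\label{data}
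u=0,\qquad\nabla_{x,y,t}\,u=\kappa\,\nabla_{x,y,t}\,\Theta\qquad\text{on }\pa H\cap D_c .
\end{equation}

Inside $H$ we must solve $\Box u=f(u)$. Near any $P\in\pa H\cap D_c$ with $\gamma(P)>0$, Lemma \ref{collar} provides a one-sided solution $u^P$ with data \eqref{data}. We call $s\in[c,a_1)$ \textit{admissible} if $\gamma>0$ on $\pa H\cap D_s$ and there is a positive analytic function $u$ on $H\cap D_s$ such that
\begin{itemize}
\item $\Box u=f(u)$, $u$ is even in $t$, and $u(x,y,0)=W(x,y,0)$;
\item $u=u^P$ near each $P\in\pa H\cap D_s$.
\end{itemize}
Such a $u$ is unique, being analytic with given Cauchy data at $t=0$. By Lemma \ref{collar} with $P=(a_1,0,0)$, all $s$ close to $a_1$ are admissible. Let $s_*\ge c$ be the infimum of the admissible values. It is itself admissible, since $D_{s_*}=\bigcup_{s>s_*}D_s$.

We extend $u$ by $u^{\rm ext}$ to all of $D_{s_*}$. It is then $C^1$, and $C^2$ up to $\pa H$ from either side. The function $V=u-Q(x,y,it)$ satisfies
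\begin{equation}\label{V}
\Box V=g(u)\one_H\quad\text{in }D_{s_*},\qquad V|_{t=0}=U(x,y,0),\qquad V_t|_{t=0}=0 .
\end{equation}
We shall use that the forward fundamental solution
\[
\Gamma=\frac{1}{2\pi}\,\frac{\one_{\{t>\sqrt{x^2+y^2}\}}}{\sqrt{t^2-x^2-y^2}}
\]
is nonnegative and belongs to $L^{3/2}_{\rm loc}(\R^3)$.

\subsection{A priori estimates}
The first estimate keeps $u$ away from zero, where $f$ may be singular.

\begin{lemma}\label{poslem}
There is a $c_0>0$ such that $u_t\ge c_0t$ on $\overline H\cap D_{s_*}\cap\{t\ge0\}$. In particular, $\kappa\ge c_0a_3^2$ on $\pa H\cap D_{s_*}$.
\end{lemma}

\begin{proof}
Away from $\pa H$ we have $V_{tt}(x,y,0)=-\pa_3^2U(x,y,0)$, by \eqref{V} and Poisson's equation. The bases of the backward cones of points of $K_c\cap\{t\geq0\}$ lie in a fixed bounded set. By \eqref{vert}, $V_{tt}(\cdot,0)\ge c_0$ there.

Let $P\in\overline H\cap D_{s_*}$ have $t>0$, and suppose that $u_t\ge0$ on the part of its backward cone lying in $H$. The sections of $H$ expand for $t\geq0$, so $g(u)\one_H$ is nondecreasing in $t$ on this cone. By \eqref{V}, in the past of $P$,
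\[
\Box\big(V_t\one_{t>0}\big)=\pa_t\big(g(u)\one_H\big)\big|_{t>0}+V_{tt}(\cdot,0)\,\delta_{t=0}\ \ge\ c_0\,\delta_{t=0}
\]
as distributions. Convolving with $\Gamma\geq0$ gives $V_t\ge c_0t$ in the cone. Hence $u_t=V_t-q_3t\ge c_0t$ at $P$.

It remains to show that $u_t\ge0$. The function $u_t/t$ is continuous on $\overline H\cap D_{s_*}$, by evenness and Lemma \ref{collar}. It is positive at $t=0$, and equals $\kappa/a_3^2>0$ on $\pa H$. Suppose that it has a zero with $t>0$. Within the compact backward cone of that zero, choose a zero $P$ with the least value of $t$. Every earlier point of $H$ in the cone of $P$ is joined to $\pa H\cup\{t=0\}$ by a downward vertical segment in $\overline H$, so $u_t\geq0$ there. The preceding paragraph gives $u_t(P)>0$, a contradiction.
\end{proof}

For $s_*<\beta<a_1$, consider the null section
\[
S_\beta=H\cap\{x-t=\beta,\ 0<t<T\},
\]
with coordinates $(t,y)$. Write $\pa_\pm=\pa_t\pm\pa_x$, so that the gradient in these coordinates is $\nabla_S=(\pa_+,\pa_y)$. The mass of $S_\beta$ can be read off from the boundary data.

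\begin{lemma}\label{masslem}
Uniformly for $\beta\in(s_*,a_1)$,
\begin{equation}\label{mass}
M(\beta):=\int_{S_\beta}g(u)\,\rmd t\,\rmd y=\frac{a_1a_2a_3}{c^3}(\kappa_1-\kappa_3)\log\frac1{\beta-c}+O(1).
\end{equation}
\end{lemma}

\begin{proof}
On $S_\beta$ the equation reads $\nabla_S\cdot(\pa_-u,-u_y)=f(u)$. The boundary of $S_\beta$ consists of a segment in $\{t=0\}$ and an arc $C_\beta\subset\pa H$. The flux through the segment is $\int\pa_1W(\beta,y,0)\,\rmd y=O(1)$. On the arc, the outer normal is $-\nabla_S\Theta/|\nabla_S\Theta|$. By \eqref{data} and the identity $\Theta_y^2-\pa_+\Theta\,\pa_-\Theta=N$, the flux density there is $\gamma/|\nabla_S\Theta|$. Since $f-g$ is constant,
\begin{equation}\label{flux}
M(\beta)=\int_{C_\beta}\gamma\,\frac{\rmd\ell}{|\nabla_S\Theta|}+O(1).
\end{equation}
On the plane $x=\beta+t$, completing the square gives $2\Theta=\tau^2-\eta^2-\delta$, where
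\[
\tau=\frac{c}{a_1a_3}\Big(\frac{\beta a_3^2}{c^2}-t\Big),\qquad\eta=\frac y{a_2},\qquad\delta=\frac{\beta^2}{c^2}-1 .
\]
So $C_\beta$ is the arc $\tau=\sqrt{\delta+\eta^2}$ with $|\eta|\le\eta_0:=\sqrt{1-\beta^2/a_1^2}$, and on it
\[
\frac{\rmd\ell}{|\nabla_S\Theta|}=\frac{a_1a_2a_3}{c}\,\frac{\rmd\eta}{\tau},\qquad|\gamma-\gamma(P_*)|\le C\tau .
\]
Finally, $\int_{-\eta_0}^{\eta_0}\rmd\eta/\tau=2\,{\rm arsinh}(\eta_0/\sqrt\delta)=-\log(\beta-c)+O(1)$. Insert this and \eqref{gstar} into \eqref{flux}.
\end{proof}

The nonlinearity has the focusing sign, so the energy alone does not control $u$. The identity \eqref{mass} supplies the missing control.

\begin{lemma}\label{bddlem}
The function $u$ is bounded on $H\cap D_{s_*}$.
\end{lemma}

\begin{proof}
Let $F(u)=\int_0^uf$ and $e=\frac12(u_t^2+u_x^2+u_y^2)-F(u)$. For $\beta\in(s_*,a_1)$, integrate
\[
\pa_te-\pa_x(u_tu_x)-\pa_y(u_tu_y)=0
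\]
over $H\cap D_\beta\cap\{t>0\}$. On $\pa H$ we have $F(u)=0$, and the outward flux density is a positive multiple of $u_t(u_x^2+u_y^2-u_t^2)=u_t\kappa^2N\ge0$. On $S_\beta$ it is $e+u_tu_x=\frac12|\nabla_Su|^2-F(u)$. The energy at $t=0$ is bounded independently of $\beta$. Therefore
\[
Y^2:=\int_{S_\beta}|\nabla_Su|^2\le C+2\int_{S_\beta}F(u).
\]
Since $u=0$ on $C_\beta$, we may extend $u|_{S_\beta}$ by zero to the half-plane $t>0$ and reflect it evenly. The support lies in a fixed disc, so the Sobolev inequality in the plane gives
\begin{equation}\label{sob}
\|u\|_{L^r(S_\beta)}\le C_rY,\qquad 1\le r<\infty,
\end{equation}
with $C_r$ independent of $\beta$.

Assume $Y\ge1$. By monotonicity, $F(u)\le ug(u)+Cu$. We split the integral at the level $\Lambda=Y^{3/2}$ and use \textbf{(H3)} and \eqref{sob}:
\[
\int_{S_\beta}ug(u)\le\Lambda M(\beta)+C\Lambda^{-2(n_0+1)}\int_{S_\beta}u^{3(n_0+1)}\le Y^{3/2}M(\beta)+C .
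\]
Thus $Y^2\le C(1+Y+Y^{3/2}M(\beta))$. Whether or not $Y\geq1$, it follows from this and \eqref{mass} that
\[
Y\le C\big(1+M(\beta)\big)^2\le C\big(1+|\log(\beta-c)|\big)^2 .
\]
By \textbf{(H3)} and \eqref{sob}, $\int_{S_\beta}g(u)^3$ is bounded by a constant times a power of $1+|\log(\beta-c)|$, which is integrable in $\beta$. Hence $g(u)\in L^3(H\cap D_{s_*})$.

By \eqref{V}, for $t>0$ the function $V$ is the sum of a free wave with data $(U(\cdot,0),0)$ and of $\Gamma*(g(u)\one_H\one_{t>0})$. The first term is bounded on bounded sets, by Poisson's formula and $U\in C^1$. The second is bounded by H\"older's inequality.
\end{proof}

\subsection{Reaching the characteristic point}

\begin{lemma}\label{contlem}
We have $s_*=c$.
\end{lemma}

\begin{proof}
Suppose $s_*>c$, so that $K:=K_{s_*}$ is a compact subset of $D_c$. We shall extend $u$ past each point of $K$.

First let $P\in K\cap\pa H$. If $t=0$ at $P$, then $\gamma(P)>0$ by Lemma \ref{extlem}. Otherwise, by \eqref{timelike}, moving along $\pa H$ with $y$ fixed and $|t|$ decreasing takes $P$ into $D_{s_*}$. So $\gamma(P)>0$ by Lemma \ref{poslem}. Thus $u^P$ is defined. Each point of $H\cap D_{s_*}$ near $P$ is joined to $\pa H\cap D_{s_*}$ by a short segment in the $x$-direction. The functions $u$ and $u^P$ agree near the end of this segment, and so along all of it by analyticity. Hence $u^P$ extends $u$.

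Call a point of $K\cap H$ \textit{regular} if $u$ extends analytically to a neighborhood of it. We have just shown that points near $\pa H$ are regular. Points with $t=0$ are regular too, the extension being $W(x,y,it)$. If there are irregular points, then by compactness and evenness there is one, $P=(x_P,y_P,t_P)$, with $t_P>0$ minimal.

Take $r>0$ so small that the closed backward cone $\mathcal C$ with vertex $P$ and height $r$ lies in $H\cap\{t>0\}$. Its interior lies in $D_{s_*}$ and its base consists of regular points. The Cauchy data of $u$ at time $t_P-r$ therefore extend analytically to a disc slightly larger than the base. By Lemmas \ref{poslem} and \ref{bddlem}, the values of $u$ in the interior of $\mathcal C$ lie in a compact interval $J\subset(0,\infty)$.

Choose $\hat f\in C_c^\infty(\R)$ equal to $f$ on an open interval $J'$ with $J\subset J'\subset(0,\infty)$. The equation $\Box\hat u=\hat f(\hat u)$ with the extended data has a smooth solution on the whole cone over the larger disc. By uniqueness, $\hat u=u$ in the interior of $\mathcal C$. By continuity, $\hat u$ takes values in $J'$ on a cone slightly larger than $\mathcal C$, and by Lemma \ref{AM} it is analytic there. As $D_{s_*}$ is convex, $\hat u=u$ on its intersection with a small ball about $P$. So $P$ is regular, a contradiction.

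The extensions obtained in this way are compatible. At a point of $K\cap H$ any two are analytic and agree on the side of $D_{s_*}$, and at a point of $K\cap\pa H$ they agree by Lemma \ref{collar}. They therefore define one function on a neighborhood of $K$ in $\overline H$. After shrinking the neighborhood, this function is positive in $H$ and has all the properties required for admissibility. The neighborhood contains $K_s$ for some $s<s_*$, which contradicts the definition of $s_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kprop}]
By Lemmas \ref{contlem} and \ref{bddlem}, $M(\beta)$ is defined and bounded for $\beta\in(c,a_1)$. Letting $\beta\downarrow c$ in \eqref{mass} gives $\kappa_1=\kappa_3$.
\end{proof}

\section{Applications to Rotating and Tidal Figures}

\subsection{Proof of Theorem \ref{rotthm}}
We apply Theorem \ref{main} with $(q_1,q_2,q_3)=(\omega^2,\omega^2,0)$. The homogeneous ellipsoidal figures in uniform rotation are those of Maclaurin and Jacobi \cite{C69}. For a polytrope of index $n$ and for a white dwarf we have, respectively,
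\[
R(h)=Ch^n,\qquad R(h)=C(h^2+2h_0h)^{3/2},
\]
with $C,h_0>0$. Both functions satisfy \textbf{(H1)}--\textbf{(H3)}, and neither is constant.

\subsection{Proof of Theorem \ref{tidethm}}
Here $(q_1,q_2,q_3)=(\omega^2+2\mu,\ \omega^2-\mu,\ -\mu)$. These values satisfy \eqref{Q}, so Theorem \ref{main} applies.

\appendix

\section{The Cauchy Problem at the Free Surface}

Since $f$ need not be analytic at zero, we take the value of the solution as an independent variable. This is the partial hodograph transformation of \cite{KN77}.

\begin{lemma}\label{collar}
For each $P\in\pa H\cap D_c$ with $\gamma(P)>0$ there is a $C^2$ function $u^P$ on a neighborhood of $P$ in $\overline H$ which is positive and analytic in $H$, solves $\Box u=f(u)$, and satisfies \eqref{data}. These functions can be chosen so that:
\begin{itemize}
\item $u^{P'}=u^P$ near $P'$ for all $P'\in\pa H$ close to $P$, and the family is invariant under $t\mapsto-t$;
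\item if $t=0$ at $P$, then $u^P(x,y,0)=W(x,y,0)$ and $u^P_t/t$ is continuous near $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the level surfaces $\{W=\sigma\}$ as graphs $x_1=\Phi(\sigma,z)$ with $z=(x_2,x_3)$. Then $-\Delta W=f(W)$ becomes
\begin{equation}\label{hodo}
(1+\nabla_z\Phi\cdot\nabla_z\Phi)\Phi_{\sigma\sigma}-2\Phi_\sigma\nabla_z\Phi\cdot\nabla_z\Phi_\sigma+\Phi_\sigma^2\Delta_z\Phi=f(\sigma)\Phi_\sigma^3,
\end{equation}
and the boundary conditions become
\begin{equation}\label{hododata}
\Phi(0,z)=b(z):=a_1\Big(1-\frac{x_2^2}{a_2^2}-\frac{x_3^2}{a_3^2}\Big)^{1/2},\qquad\Phi_\sigma(0,z)=-\frac{a_1^2}{b\,\kappa(b,z)} .
\end{equation}
Let $P=(x_P,y_P,t_P)$. These data are holomorphic near $z_P=(y_P,it_P)\in\mathbb C^2$, and there $1+\nabla b\cdot\nabla b=a_1^4N/b^2\ne0$. We apply Lemma \ref{NN} to the system for $(\Phi,\Phi_\sigma,\nabla_z\Phi)$. It gives a unique solution which is $C^2$ in $\sigma\in[0,\ve]$ and holomorphic in $z$ near $z_P$. For $\sigma>0$ the solution is analytic in all variables, by \textbf{(H2)}, the Cauchy--Kovalevskaya theorem and uniqueness.

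Uniqueness also shows that the construction commutes with $x_3\mapsto-x_3$ and with complex conjugation. In particular $\Phi(\sigma,y,it)$ is real. Since $\Phi_\sigma<0$, the relation $x=\Phi(u^P,y,it)$ defines $u^P$ on the inner side of $\pa H$. The first listed property follows from uniqueness.

Suppose $t_P=0$. Then $\Phi$ is even and holomorphic in $x_3$, so $u^P_t/t$ is continuous. Moreover $\Phi$ is real for real $z$. The function $W\in C^2(\overline E)$ gives a second real $C^2$ solution $\hat\Phi$ of \eqref{hodo}--\eqref{hododata}. For real solutions with $\Phi_\sigma\ne0$, equation \eqref{hodo} is elliptic, and its coefficients are Lipschitz. The term $f(\sigma)$ is the same for both solutions. Hence $d=\Phi-\hat\Phi$, extended by zero to $\sigma<0$, satisfies an inequality $|a^{ij}\pa_i\pa_jd|\le C|\nabla d|$ as in Lemma \ref{UC}. So $d=0$, and $u^P=W$ on $\{t=0\}$.
\end{proof}

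\section{Analyticity and Unique Continuation}

We record the three known results used above. The first is a case of the abstract Cauchy--Kovalevskaya theorem.

\begin{lemma}[Nirenberg \cite{N72}, Nishida \cite{N77}]\label{NN}
Consider the system $\pa_\sigma Z=\sum_jB_j(\sigma,Z)\pa_{z_j}Z+B_0(\sigma,Z)$ with data $Z(0,\cdot)$ holomorphic near $z_0$. Suppose that the coefficients are continuous in $(\sigma,Z)$, and holomorphic in $Z$, for small $\sigma\ge0$ and $Z$ near $Z(0,z_0)$. Then there is a solution on some interval $[0,\ve]$ which is $C^1$ in $\sigma$ with values in the bounded holomorphic functions on a polydisc about $z_0$. Any two such solutions agree near $(0,z_0)$.
\end{lemma}

\begin{lemma}[Alinhac and M\'etivier \cite{AM84}]\label{AM}
Let $f$ be analytic on an open interval $J'$. Let $u$ be a smooth solution of $\Box u=f(u)$, with values in $J'$, on a truncated backward light cone. If its Cauchy data on the base are analytic, then $u$ is analytic in the interior of the cone.
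\end{lemma}

\begin{lemma}[{\cite[Theorem 17.2.6]{H85}}]\label{UC}
Let $(a^{ij})$ be real, Lipschitz and positive definite on a connected open set. If $d\in H^2_{\rm loc}$ satisfies $|a^{ij}\pa_i\pa_jd|\le C(|d|+|\nabla d|)$ and vanishes on a nonempty open subset, then $d\equiv0$.
\end{lemma}

\end{document}
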